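\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\tl}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}

\title[Weak projections and weak crossed biproducts]
{A Short Proof that Weak Projections Induce Weak Crossed Biproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez Vilaboa, Gonz\'alez Rodr\'{\i}guez and Rodr\'{\i}guez Raposo
proved that, in a braided monoidal category with split idempotents, a weak
bialgebra with a weak projection onto a weak Hopf algebra is a weak crossed
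biproduct. We give a short proof of their theorem, with all its formulas,
starting from the definitions. It rests on one convolution computation, and
it uses neither the antimultiplicativity nor the anticomultiplicativity of
the antipode.
\end{abstract}

\maketitle

\section*{Introduction}

Radford \cite{Rad} showed that a bialgebra $D$ which retracts onto a Hopf
algebra $B$ is a biproduct with $B$ as one factor. Schauenburg \cite{Sch}
asked only that the retraction be a $B$-linear coalgebra morphism, a
\emph{weak projection}, and obtained a crossed product whose coalgebra is
still a smash coproduct. Ardizzoni, Menini and \c{S}tefan \cite{AMS} carried
this result to braided categories by means of the cross product bialgebras of
Bespalov and Drabant \cite{BD}.

For the weak Hopf algebras of B\"ohm, Nill and Szlach\'anyi \cite{BNS}, the
object $D$ is in general only a retract of a tensor product. Fern\'andez
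Vilaboa, Gonz\'alez Rodr\'{\i}guez and Rodr\'{\i}guez Raposo introduced weak
crossed biproducts to describe this situation, and proved that every weak
projection gives one \cite[Theorem 3.9]{FGR}. Their proof studies the
coinvariant projection $t:D\to D$ through the antimultiplicativity and the
anticomultiplicativity of the antipode and the relations among the four
counital maps. It takes the coalgebra structure on the image of $t$ from the
theory of cocleft coextensions for weak entwining structures \cite{AFGR}, and
it concludes through a chain of characterization theorems that begins in
\cite{Pre}. Both properties of the antipode are also used in the non-weak
proof of \cite{AMS}.

We show that these tools can be dispensed with. In element notation, with a
dot for the action of $B$ on $D$, all that is needed about $t$ comes from the
two identities
\[
t(x_{1})\cdot g(x_{2})=x,\qquad
t(x\cdot b)=t(x_{1})\,\ve(x_{2}\cdot b),
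\]
where $g$ is the weak projection. The first is almost immediate. Our main
observation is that the second follows by substituting the first into the
definition of $t$ and applying the weak counit axiom once. The antipode is
then never moved across a product or a coproduct. The idempotency of $t$, the
coalgebra structure of its image and the required linearity and colinearity
follow in a line or two each.

Several ingredients have a history. The statements, the morphism $t$ and the
formulas for the structure morphisms are those of \cite{FGR}; what we
contribute is the proof. The morphism $t$ is the usual projection from the
fundamental theorem of Hopf modules, for whose weak forms see \cite{BNS,MW};
for the related smash coproduct decomposition of weak module coalgebras over a
field see \cite{WZ}. Proving an identity by cancellation in a convolution
monoid is a classical device \cite{Sw,DT}. Transporting a product along a
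linear section is the idea behind \cite[Theorem 1.4]{FGR}, and B\"ohm and
G\'omez-Torrecillas \cite{BG} verify the axioms of a weak distributive law
directly in this way. Proposition \ref{prod} does the same in the presence of
a cocycle. None of these results is assumed below.

Section 1 constructs weak crossed products and coproducts from retractions.
Section 2 combines the two constructions and, as a by-product, reproves the
characterization of weak crossed biproducts \cite[Theorem 2.3]{FGR}. Section 3
proves the main result, Theorem \ref{main}. Its complete proof consists of
Propositions \ref{prod}, \ref{coprod} and \ref{glue} together with Section 3.
References to \cite{FGR} follow the numbering of the arXiv version.

We work in a strict monoidal category $\mathcal C$ with unit object $K$ in
which idempotents split. Composition is written by juxtaposition, and the name
of an object also denotes its identity. Algebras have product $\mu$ and unit
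$\eta$, coalgebras have coproduct $\delta$ and counit $\ve$, and
$a\wedge b=\mu(a\ot b)\delta$ is the convolution product.

\section{Weak crossed products and coproducts}

We first recall the definitions of \cite{Pre,FGR}, with the algebra on the
right, in a compact notation. Let $A$ be an algebra and $V$ an object. The
right $A$-linear extension of a morphism $h:X\to V\ot A$ is
\[
\wh h=(V\ot\mu_A)(h\ot A):X\ot A\to V\ot A .
\]
Given $\psi:A\ot V\to V\ot A$, $\sigma:V\ot V\to V\ot A$ and
$\nu:K\to V\ot A$, put
\[
\nabla=\wh\psi(\eta_A\ot V\ot A),\qquad
\mu_{V\ot A}=\wh\sigma(V\ot\wh\psi),\qquad \beta_\nu=\wh\nu .
\]

\begin{definition}\label{defprod}
The pair $(V\ot A,\mu_{V\ot A})$ is a \emph{weak crossed product with
preunit} $\nu$ if
\begin{align}
\wh\psi(A\ot\psi)&=\psi(\mu_A\ot V),\tag{P1}\\
\wh\sigma(V\ot\psi)(\psi\ot V)&=\wh\psi(A\ot\sigma),\tag{P2}\\
\wh\sigma(V\ot\psi)(\sigma\ot V)&=\wh\sigma(V\ot\sigma),\tag{P3}\\
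\nabla\sigma&=\sigma,\tag{P4}\\
\wh\sigma(V\ot\psi)(\nu\ot V)&=\wh\sigma(V\ot\nu)=\nabla(V\ot\eta_A),\tag{P5}\\
\wh\psi(A\ot\nu)&=\beta_\nu.\tag{P6}
\end{align}
Here (P2) is the twisted condition and (P3) the cocycle condition. By (P1),
$\nabla$ is idempotent. If $i$ and $p$ are the injection and the projection
of its image $V\times A$, then $V\times A$ is given the product
$p\,\mu_{V\ot A}(i\ot i)$ and the unit $p\nu$.
\end{definition}

\begin{proposition}\label{prod}
Let $f:A\to D$ be an algebra morphism, let $j:V\to D$ be a morphism, and put
$p=\mu_D(j\ot f)$. Suppose that $i:D\to V\ot A$ satisfies
\[
pi=\id_D,\qquad \wh i=i\mu_D(D\ot f).
\]
Then $\psi=i\mu_D(f\ot j)$, $\sigma=i\mu_D(j\ot j)$ and $\nu=i\eta_D$ define
a weak crossed product with preunit, and
\[
\nabla=ip,\qquad \mu_{V\ot A}=i\mu_D(p\ot p),\qquad \beta_\nu=if .
\]
In particular $V\times A=D$ as algebras.
\end{proposition}

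\begin{proof}
For morphisms $h_1,\dots,h_n$ with codomain $D$, let $[h_1,\dots,h_n]$ be
$h_1\ot\dots\ot h_n$ followed by the iterated product of $D$ and then by $i$.
Thus $\psi=[f,j]$, $\sigma=[j,j]$ and $\nu=[\eta_D]$. There are three rules.
An entry $p$ is the same as two consecutive entries $j,f$. The hypothesis on
$\wh i$ says that taking the linear extension of a bracket appends an entry
$f$. Finally, as $pi=\id_D$, feeding a bracket into an entry $p$ replaces that
entry by the entries of the bracket. Hence
\begin{gather*}
\wh\psi=[f,p],\qquad \wh\sigma=[j,p],\qquad \wh\sigma(V\ot\psi)=[p,j],\\
\nabla=[p],\qquad \mu_{V\ot A}=[p,p],\qquad \beta_\nu=[f].
\end{gather*}
By the same rules, and because $f$ is an algebra morphism, all the members of
(P1), \dots, (P6) are equal, respectively, to
\[
[f,f,j],\qquad [f,j,j],\qquad [j,j,j],\qquad [j,j],\qquad [j],\qquad [f].
\]
Lastly, $i$ and $p$ split $\nabla$, and we have
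$p\,\mu_{V\ot A}(i\ot i)=\mu_D$ and $p\nu=\eta_D$.
\end{proof}

Throughout, \emph{dual} means that both the arrows and the order of the
tensor factors are reversed. Let $C$ be a coalgebra, and write
$\check h=(C\ot h)(\delta_C\ot V)$ for $h:C\ot V\to X$. Given
$\chi:C\ot V\to V\ot C$, $\tau:C\ot V\to V\ot V$ and $\upsilon:C\ot V\to K$,
put
\[
\Gamma=(C\ot V\ot\ve_C)\check\chi,\qquad
\delta_{C\ot V}=(\check\chi\ot V)\check\tau,\qquad
\gamma_\upsilon=\check\upsilon .
\]
The pair $(C\ot V,\delta_{C\ot V})$ is a \emph{weak crossed coproduct with
precounit} $\upsilon$ if the duals of (P1)--(P6) hold, namely
\begin{gather*}
(\chi\ot C)\check\chi=(V\ot\delta_C)\chi,\qquad
(V\ot\chi)(\chi\ot V)\check\tau=(\tau\ot C)\check\chi,\\
(V\ot\tau)(\chi\ot V)\check\tau=(\tau\ot V)\check\tau,\qquad \tau\Gamma=\tau,\\
(V\ot\upsilon)(\chi\ot V)\check\tau=(\upsilon\ot V)\check\tau
=(\ve_C\ot V)\Gamma,\qquad
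(\upsilon\ot C)\check\chi=\gamma_\upsilon .
\end{gather*}
The image of $\Gamma$, with injection $i$ and projection $p$, is given the
coproduct $(p\ot p)\delta_{C\ot V}\,i$ and the counit $\upsilon i$. The dual
of Proposition \ref{prod} reads as follows.

\begin{proposition}\label{coprod}
Let $q:D\to C$ be a coalgebra morphism, let $g:D\to V$ be a morphism, and put
$i=(q\ot g)\delta_D$. Suppose that $p:C\ot V\to D$ satisfies $pi=\id_D$ and
$\check p=(q\ot D)\delta_Dp$. Then $\chi=(g\ot q)\delta_Dp$,
$\tau=(g\ot g)\delta_Dp$ and $\upsilon=\ve_Dp$ define a weak crossed coproduct
with precounit, and
\[
\Gamma=ip,\qquad \delta_{C\ot V}=(i\ot i)\delta_Dp,\qquad
\gamma_\upsilon=qp .
\]
In particular the image of $\Gamma$ is $D$ as a coalgebra.\qed
\end{proposition}

\section{Weak crossed biproducts}

From now on $\mathcal C$ has a braiding $c$. For coalgebras $X$ and $Y$, we
write $\Delta_{X,Y}=(X\ot c_{X,Y}\ot Y)(\delta_X\ot\delta_Y)$ for the
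coproduct of the tensor product coalgebra.

\begin{definition}[\cite{BNS,AFG}]
A \emph{weak bialgebra} is an algebra and coalgebra $D$ such that
\begin{align}
\delta\mu&=(\mu\ot\mu)\Delta_{D,D},\tag{W1}\\
\ve\mu(\mu\ot D)&=(\ve\mu\ot\ve\mu)(D\ot\delta\ot D)\tag{W2}\\
&=(\ve\mu\ot\ve\mu)(D\ot c_{D,D}^{-1}\delta\ot D),\notag\\
(\delta\ot D)\delta\eta&=(D\ot\mu\ot D)(\delta\eta\ot\delta\eta)\tag{W3}\\
&=(D\ot\mu c_{D,D}^{-1}\ot D)(\delta\eta\ot\delta\eta).\notag
\end{align}
Its target and source morphisms are
\[
\Pi^L=(\ve\mu\ot D)(D\ot c_{D,D})(\delta\eta\ot D),\qquad
\Pi^R=(D\ot\ve\mu)(c_{D,D}\ot D)(D\ot\delta\eta).
\]
It is a \emph{weak Hopf algebra} if there is $\lambda:D\to D$ with
$\id\wedge\lambda=\Pi^L$, $\lambda\wedge\id=\Pi^R$ and
$\lambda\wedge\id\wedge\lambda=\lambda$.
\end{definition}

\begin{definition}[\cite{FGR}]\label{defbi}
A weak bialgebra $D$ is a \emph{weak crossed biproduct} of a coalgebra $C$
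and an algebra $A$ if $C\ot A$ carries a weak crossed product with preunit
$\nu$ and a weak crossed coproduct with precounit $\upsilon$ such that
$\nabla=\Gamma$, the image $C\times A$ of this idempotent is isomorphic to
$D$ by an isomorphism of algebras and coalgebras, and
\begin{equation}\label{norm}
(\ve_C\ot A)\nu=\eta_A,\qquad \upsilon(C\ot\eta_A)=\ve_C .
\end{equation}
\end{definition}

Consider an algebra $A$, a coalgebra $C$ and morphisms $f:A\to D$,
$g:D\to A$, $j:C\to D$, $q:D\to C$, and put
\begin{equation}\label{ip}
p=\mu_D(j\ot f),\qquad i=(q\ot g)\delta_D .
\end{equation}
We call these data a \emph{factorization} of $D$ if
\begin{itemize}
\item[(F1)] $f$ is an algebra morphism, $q$ is a coalgebra morphism,
$gf=\id_A$ and $qj=\id_C$;
\item[(F2)] $pi=\id_D$;
\item[(F3)] $i$ is right $A$-linear: $i\mu_D(D\ot f)=(C\ot\mu_A)(i\ot A)$;
\item[(F4)] $p$ is left $C$-colinear:
$(q\ot D)\delta_Dp=(C\ot p)(\delta_C\ot A)$.
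\end{itemize}

\begin{proposition}\label{glue}
A weak bialgebra $D$ with a factorization is a weak crossed biproduct of $C$
and $A$, with the structure morphisms of Propositions \ref{prod} and
\ref{coprod}.
\end{proposition}

\begin{proof}
Both propositions apply. They give the same idempotent $ip$, whose image is
$D$ with its own product, unit, coproduct and counit. Moreover
$(\ve_C\ot A)\nu=g\eta_D=gf\eta_A=\eta_A$, and the other half of \eqref{norm}
is dual.
\end{proof}

This is all that Section 3 requires. We digress to show that the
characterization \cite[Theorem 2.3]{FGR} comes with little extra work.

\begin{theorem}\label{char}
For a weak bialgebra $D$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $D$ is a weak crossed biproduct.
\item[(ii)] There are $\pi,\theta:D\to D$ such that
\begin{itemize}
\item[(a)] $\pi\eta=\eta$ and $\mu(\pi\ot\pi)=\pi\mu(\pi\ot\pi)$;
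\item[(b)] $\ve\theta=\ve$ and
$(\theta\ot\theta)\delta=(\theta\ot\theta)\delta\theta$;
\item[(c)] $(\theta\ot\pi)\delta\mu(D\ot\pi)
=(D\ot\mu)((\theta\ot\pi)\delta\ot\pi)$;
\item[(d)] $(\theta\ot D)\delta\mu(\theta\ot\pi)
=(\theta\ot\mu(\theta\ot\pi))(\delta\ot D)$;
\item[(e)] $\theta\wedge\pi=\id_D$.
\end{itemize}
\item[(iii)] There are data satisfying (F1), a right $A$-linear and left
$C$-colinear idempotent of $C\ot A$, and an isomorphism $\omega$ from its
image to $D$, such that the projection and the injection of the image are
$\omega^{-1}p$ and $i\omega$, with $p$ and $i$ as in \eqref{ip}.
\end{itemize}
\end{theorem}

\begin{proof}
We show that each assertion is equivalent to the existence of a
factorization.

(i) One direction is Proposition \ref{glue}. For the other, identify $D$ with
$C\times A$, let $i$ and $p$ be its injection and projection, and write
$m=\mu_{C\ot A}$. Extending (P1) linearly shows that $\wh\psi$ is an
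associative left action of $A$. Hence $m(C\ot A\ot\nabla)=m$ and, by (P2) and
(P4),
\[
m(\nabla\ot C\ot A)=m(\psi(\eta_A\ot C)\ot\wh\psi)=\nabla m=m .
\]
So $pm=\mu_D(p\ot p)$. By (P6) and (P5) we have
$m(C\ot A\ot\beta_\nu)=\nabla(C\ot\mu_A)$. For $f=p\beta_\nu$ this gives
\[
\mu_D(p\ot f)=p(C\ot\mu_A).
\]
Precomposing with $\beta_\nu\ot A$ shows that $f$ is multiplicative, and
$f\eta_A=p\nu=\eta_D$. Precomposing with $C\ot\eta_A\ot A$ gives
$p=\mu_D(j\ot f)$ for $j=p(C\ot\eta_A)$. Precomposing with $i\ot A$ and
applying $i$ gives (F3), since $\nabla$ is linear. Dually,
$q=\gamma_\upsilon i$ is a coalgebra morphism, $i=(q\ot g)\delta_D$ for
$g=(\ve_C\ot A)i$, and (F4) holds. Finally
$if=\nabla\beta_\nu=\beta_\nu$ by (P6), so $gf=\id_A$ by \eqref{norm}, and
dually $qj=\id_C$.

(ii) Precomposing the second equality of (a) with $D\ot\eta$ shows that $\pi$
is idempotent. For a splitting $\pi=fg$, $gf=\id_A$, condition (a) says
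exactly that $g\mu(f\ot f)$ and $g\eta$ make $A$ an algebra and $f$ an algebra
morphism. Condition (b) is dual. Thus (a) and (b) amount to data satisfying
(F1) with $\pi=fg$ and $\theta=jq$. Then (e) is (F2). Condition (c) is (F3)
composed with the split monomorphism $j\ot f$ and the split epimorphism
$D\ot g$. Condition (d) is (F4) composed with $j\ot D$ and $q\ot g$.

(iii) This assertion says that (F1) and (F2) hold and that $ip$ is linear and
colinear. By (F1), $p$ is linear, and by (F2), $p\ot A$ is a split
epimorphism. So $ip$ is linear if and only if $i$ is. Dually, $ip$ is colinear
if and only if $p$ is.
\end{proof}

\section{Weak projections and weak crossed biproducts}

\begin{definition}[\cite{FGR}]
Let $D$ be a weak bialgebra, $B$ a weak Hopf algebra and $f:B\to D$ a morphism
of algebras and coalgebras. Let $B$ act on $D$ by $\phi=\mu_D(D\ot f)$. We say
that $(D,B,f,g)$ is a \emph{weak bialgebra with a weak projection} if
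$g:D\to B$ is a coalgebra morphism such that $gf=\id_B$ and
\begin{equation}\label{glin}
g\phi=\mu_B(g\ot B).
\end{equation}
\end{definition}

Fix such a quadruple. From now on $\lambda$, $\Pi^L$ and $\Pi^R$ are those of
$B$, and $\Delta=\Delta_{D,B}$. By (W1) and \eqref{glin},
\begin{equation}\label{phi}
\delta_D\phi=(\phi\ot\phi)\Delta,\qquad \ve_D\phi=\ve_B\mu_B(g\ot B).
\end{equation}
For a coalgebra $X$ and morphisms $a:X\to D$ and $b,b':X\to B$, put
$a\tl b=\phi(a\ot b)\delta_X$. Then
\begin{equation}\label{act}
(a\tl b)\tl b'=a\tl(b\wedge b').
\end{equation}
Precomposition with a comultiplicative morphism, such as $g$ or $\phi$,
respects both $\tl$ and $\wedge$. In particular
$g\wedge\lambda g=\Pi^Lg$ and $\lambda g\wedge g=\Pi^Rg$. Define
\[
t=\id_D\tl\lambda g:D\to D,\qquad
\beta_D=(D\ot\ve_D\phi)(\delta_D\ot B):D\ot B\to D .
\]
The next proposition is the heart of the proof.

\begin{proposition}\label{key}
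The following identities hold:
\begin{align}
t\tl g&=\id_D,\label{k1}\\
t\phi&=t\beta_D,\label{k2}\\
(t\ot D)\delta_D\phi&=(t\ot\phi)(\delta_D\ot B).\label{k3}
\end{align}
\end{proposition}

\begin{proof}
The naturality of $c$ and \eqref{phi} give
$\Pi^Rg=(B\ot\ve_D\phi)(c_{D,B}\ot B)(D\ot\delta_B\eta_B)$. Therefore
\[
t\tl g=\id_D\tl\Pi^Rg=(\phi\ot\ve_D\phi)\Delta(D\ot\eta_B)
=\phi(D\ot\eta_B)=\id_D ,
\]
which is \eqref{k1}.

For \eqref{k2}, put $\beta_B=(B\ot\ve_B\mu_B)(\delta_B\ot B)$. The first
equality of (W2) reads $\ve_B\mu_B(B\ot\mu_B)=\ve_B\mu_B(B\ot\beta_B)$. For
any $h:X\to B$, the naturality of $c$ gives
\[
\Pi^Lh=(\ve_B\mu_B(B\ot h)\ot B)(B\ot c_{B,X})(\delta_B\eta_B\ot X),
\]
so $\Pi^L\mu_B=\Pi^L\beta_B$. Since $g\phi=\mu_B(g\ot B)$ and, by \eqref{phi},
$g\beta_D=\beta_B(g\ot B)$, we obtain
\begin{equation}\label{counit}
\Pi^Lg\phi=\Pi^Lg\beta_D .
\end{equation}
Now convolve over the coalgebra $D\ot B$. Put $T=t\ot\ve_B$, so that
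$T\tl b=\phi(t\ot b)(\delta_D\ot B)$ for every $b:D\ot B\to B$. By
\eqref{glin} and \eqref{k1}, $T\tl g\phi=\phi((t\tl g)\ot B)=\phi$. Hence
\[
t\phi=\phi\tl\lambda g\phi=T\tl\Pi^Lg\phi=T\tl\Pi^Lg\beta_D
=(t\tl\Pi^Lg)\beta_D=t\beta_D .
\]
The first equality holds because $\phi$ is comultiplicative. The second uses
$\phi=T\tl g\phi$ and \eqref{act}, and the third is \eqref{counit}. The fourth
uses $(D\ot\beta_D)(\delta_D\ot B)=\delta_D\beta_D$, which is coassociativity.
The last uses $t\tl\Pi^Lg=(t\tl g)\tl\lambda g=t$.

Finally, by \eqref{phi}, \eqref{k2}, coassociativity and \eqref{phi} again,
\begin{align*}
(t\ot D)\delta_D\phi&=(t\beta_D\ot\phi)\Delta
=(t\ot(\ve_D\phi\ot\phi)\Delta)(\delta_D\ot B)\\
&=(t\ot\phi)(\delta_D\ot B).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{quot}
The morphism $t$ is idempotent. Let $t=jq$ and $qj=\id_C$ be a splitting.
Then $q$ is the coequalizer of $\phi$ and $\beta_D$, the object $C$ has a
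unique coalgebra structure for which $q$ is a coalgebra morphism, and
\begin{equation}\label{jcol}
(q\ot D)\delta_Dj=(C\ot j)\delta_C .
\end{equation}
\end{proposition}

\begin{proof}
The definition of $\Pi^L$ gives $\ve_B\Pi^L=\ve_B$. So, by \eqref{phi},
\[
\ve_Dt=\ve_B(g\wedge\lambda g)=\ve_B\Pi^Lg=\ve_D .
\]
Consequently, whenever $r\phi=r\beta_D$,
\[
rt=r\beta_D(D\ot\lambda g)\delta_D=(r\ot\ve_Dt)\delta_D=r .
\]
By \eqref{k2} this applies to $r=t$, so $t$ is idempotent. Also
$q\phi=q\beta_D$, and every $r$ as above factors as $(rj)q$, uniquely because
$q$ is an epimorphism.

Precomposing \eqref{k3} with $(D\ot\lambda g)\delta_D$ and using $qt=q$, we get
\begin{equation}\label{tcol}
(q\ot D)\delta_Dt=(q\ot t)\delta_D .
\end{equation}
Put $\delta_C=(q\ot q)\delta_Dj$ and $\ve_C=\ve_Dj$. Then
$\delta_Cq=(q\ot q)\delta_D$ by \eqref{tcol}, and $\ve_Cq=\ve_D$. As $q$ is an
epimorphism, these equalities determine $\delta_C$ and $\ve_C$, and the
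coalgebra axioms pass from $D$ to $C$. Precomposing \eqref{tcol} with $j$
gives \eqref{jcol}.
\end{proof}

In \cite{FGR}, the coalgebra $C$ and the morphisms $t$, $j$, $q$ are denoted
by $D^B$, $t_B^D$, $i_B^D$, $p_B^D$. We can now prove
\cite[Theorem 3.9]{FGR}.

\begin{theorem}\label{main}
Let $(D,B,f,g)$ be a weak bialgebra with a weak projection, and put
$p=\mu_D(j\ot f)$ and $i=(q\ot g)\delta_D$. Then $D$ is a weak crossed
biproduct of the coalgebra $C=D^B$ and the algebra $B$, with idempotent
$\nabla=ip$, preunit $\nu=i\eta_D$, precounit $\upsilon=\ve_Dp$ and
\begin{align*}
\psi&=(q\ot g)\delta_D\mu_D(f\ot j),&
\sigma&=(q\ot g)\delta_D\mu_D(j\ot j),\\
\chi&=(g\ot q)\delta_D\mu_D(j\ot f),&
\tau&=(g\ot g)\delta_D\mu_D(j\ot f).
\end{align*}
Moreover,
\begin{gather*}
\delta_{C\ot B}\,\beta_\nu=(\beta_\nu\ot\beta_\nu)\delta_B,\\
\tau=(\ve_C\ot\delta_B)\nabla,\qquad \upsilon=(\ve_C\ot\ve_B)\nabla .
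\end{gather*}
\end{theorem}

\begin{proof}
We check that $f,g,j,q$ form a factorization. Condition (F1) holds by
hypothesis and Proposition \ref{quot}, and (F2) is \eqref{k1}, because
$pi=t\tl g$. By \eqref{k3} we have
$(q\ot D)\delta_D\phi=(q\ot\phi)(\delta_D\ot B)$. Combined with \eqref{glin}
this gives (F3), and combined with \eqref{jcol} it gives (F4):
\begin{gather*}
i\phi=(q\ot g\phi)(\delta_D\ot B)=(C\ot\mu_B)(i\ot B),\\
(q\ot D)\delta_Dp=(q\ot\phi)(\delta_Dj\ot B)=(C\ot p)(\delta_C\ot B).
\end{gather*}
Proposition \ref{glue} now yields the weak crossed biproduct with the stated
structure morphisms, together with $\beta_\nu=if$ and
$\delta_{C\ot B}=(i\ot i)\delta_Dp$. As $f$ is a coalgebra morphism,
\[
\delta_{C\ot B}\,\beta_\nu=(i\ot i)\delta_Df=(\beta_\nu\ot\beta_\nu)\delta_B .
\]
As $g$ is a coalgebra morphism, $\tau=\delta_Bgp$ and $\upsilon=\ve_Bgp$.
These are the two remaining identities, since $gp=(\ve_C\ot B)\nabla$.
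\end{proof}

\begin{remark}
The formula for $\tau$ and the colinearity of $\nabla$ give
$\check\tau=(C\ot\delta_B)\nabla$. Thus the coproduct is of cosmash type:
\[
\delta_{C\ot B}=(C\ot\chi\ot B)(\delta_C\ot\delta_B)\nabla .
\]
Note also that, of the weak bialgebra and antipode axioms, the proof used only
(W1) for $D$, the first equality of (W2) for $B$, and the identities
$\id\wedge\lambda=\Pi^L$ and $\lambda\wedge\id=\Pi^R$.
\end{remark}

\begin{example}
The following example is taken from \cite{FGR}. Let $G$ be a groupoid with
finitely many objects. Let $H$ and $V$ be wide subgroupoids such that each
arrow is uniquely $x=x_Hx_V$ with $x_H\in H$ and $x_V\in V$. For a commutative
ring $R$, take $D=RG$, $B=RV$, $f$ the inclusion and $g(x)=x_V$. Then
$t(x)=x\,x_V^{-1}=x_H$, so $C=RH$ and $i(x)=x_H\ot x_V$. Identity \eqref{k2}
says that $(xv)_H=x_H$ whenever $v\in V$ and $xv$ is defined. On composable
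pairs of arrows, with $h,h'\in H$ and $v\in V$, Theorem \ref{main} gives
\begin{align*}
\psi(v\ot h)&=(vh)_H\ot(vh)_V,& \sigma(h\ot h')&=hh'\ot\id_{s(h')},\\
\chi(h\ot v)&=v\ot h,& \tau(h\ot v)&=v\ot v,
\end{align*}
where $s$ is the source map. All four morphisms vanish on the other pairs.
\end{example}

\end{document}
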